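\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\Trc}{\mathrm{Trc}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\Prox}{\mathrm{Prox}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
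\newcommand{\weaksto}{\rightharpoonup^*}
\newcommand{\claim}[2]{\par\smallskip\noindent\emph{\textbf{Claim #1:} #2}\par}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}\ }

\title[The vanishing-relaxation limit of the phase field system]{From the Caginalp system to Balanced Viscosity solutions of the quasi-stationary phase field model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Caginalp phase field system in an insulated body, with a smooth nonconvex potential, as the relaxation time $\eps$ of the phase variable tends to zero. The formal limit is the quasi-stationary phase field system. However, the a priori estimates give no compactness in time for the phase variable, and the known solutions of the limit system are constructed by global minimization.

We prove that, along subsequences, temperature and phase converge strongly to a solution of the quasi-stationary system. No condition on the critical points of the energy is needed. The limit is a \emph{Balanced Viscosity} solution: the dissipation due to relaxation concentrates at countably many times, where the phase runs through a chain of gradient flow orbits. The result comes from the analysis of a viscously corrected incremental scheme, which also yields \emph{Visco-Energetic} solutions when the ratio between $\eps$ and the time step has a finite positive limit. The main new tool is a chain rule of Sard type along curves of critical points with no time regularity. It also gives a Tikhonov theorem for all smooth coercive slow-fast gradient systems in finite dimension.
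\end{abstract}

\maketitle

\section{Introduction}

In the phase field description of solidification \cite{Cag86}, the state of a body $\Omega\subset\R^d$, $d\le3$, is given by the relative temperature $\theta$ and by an order parameter $\chi$. If the body is insulated, they solve
\begin{equation}\label{PF}\tag{$\mathrm{PF}_\eps$}
\partial_t(\theta+\chi)-\Delta\theta=f,\qquad
\eps\,\partial_t\chi-\Delta\chi+W'(\chi)=\theta\qquad\text{in }\Omega\times(0,T),
\end{equation}
with $\partial_n\theta=\partial_n\chi=0$ on $\partial\Omega$. Here $W$ is a double-well potential such as $W(r)=\kappa(r^2-1)^2$, $f$ is a heat source, and $\eps>0$ is the relaxation time. The other physical constants have been scaled into $\Omega$, $T$, $W$ and $f$. When the phase relaxes much faster than heat diffuses, one sets $\eps=0$ and obtains the \emph{quasi-stationary} system
\begin{equation}\label{QS}\tag{$\mathrm{QS}$}
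\partial_t(\theta+\chi)-\Delta\theta=f,\qquad
-\Delta\chi+W'(\chi)=\theta\qquad\text{in }\Omega\times(0,T).
\end{equation}
This is a diffuse-interface counterpart of the Stefan problem with the Gibbs--Thomson law, cf.\ \cite{Luc90,PS93,Vis96}. The question addressed in this paper is whether the solutions of \eqref{PF} do converge to solutions of \eqref{QS}, and to which ones.

The difficulty is best seen in terms of the enthalpy $e=\theta+\chi$ and of the energy
\begin{equation}\label{energy}
\calF(e,\chi):=\int_\Omega\Big(\frac12|\nabla\chi|^2+W(\chi)+\frac12(e-\chi)^2\Big)\dd x .
\end{equation}
The second equation in \eqref{PF} is a fast gradient flow of $\calF(e,\cdot)$, and the second equation in \eqref{QS} says that $\chi$ is a critical point of $\calF(e,\cdot)$. The enthalpies are compact, whereas the natural estimate for $\partial_t\chi$ only bounds $\sqrt\eps\,\partial_t\chi$ in $L^2$. Thus $\chi$ might oscillate in time among the critical points associated with the same enthalpy. On a disc, for instance, a nonradial critical point for a radial $e$ generates a whole circle of them. A fast rotation along this circle is compatible with the a priori bounds, and its weak limit need not be a critical point.

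\subsection{Quasi-stationary models and singular limits}
The obstruction disappears if $e$ determines $\chi$. This is the case when $W''>-1$, since $\calF(e,\cdot)$ is then strictly convex. It is also the case when $\theta$ satisfies a \emph{Dirichlet} condition, as Plotnikov and Starovoitov \cite{PS93} discovered by a unique continuation argument. Neither mechanism is available for an insulated body with a deep double well, as spatially constant states already show.

In that situation, the existence of solutions to \eqref{QS} was proved by Sch\"atzle \cite{Sch00}. General theories, based on gradient flows of the marginal functional $e\mapsto\min_\chi\calF(e,\chi)$, were developed in \cite{PK01,RS06}. These constructions select a \emph{global} minimizer of $\calF(e(t),\cdot)$, and minimality is what provides them with a chain rule. The solutions of \eqref{PF}, in contrast, remain in metastable states, so that their limits are in general not among these solutions (cf.\ Section \ref{s:3}). For the sharp-interface problem, a construction by local minimization was given in \cite{Rog04}. To the best of our knowledge, the passage from \eqref{PF} to \eqref{QS} has remained open in the nonconvex Neumann case.

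A parallel line of research concerns the singularly perturbed gradient flow $\eps u'+\rmD\mathcal E(t,u)=0$, where the time dependence is \emph{prescribed}. The limit $\eps\downarrow0$ was identified in \cite{Zan07} under transversality conditions and in \cite{AR17} for isolated critical points; see \cite{SS18,AFKS25} for discrete schemes. The most general results we know of are those of Agostiniani, Rossi and Savar\'e \cite{ARS26}, in Hilbert spaces. They obtain compactness if continua of critical points occur at countably many times only, and a purely atomic dissipation if the critical set is countably $\mathcal H^1$-rectifiable. These conditions hold for generic perturbations of the energy. In \eqref{PF}, however, the load is the unknown $e$, so that they can neither be imposed nor checked in advance.

\subsection{Main results}
\textbf{Theorem \ref{th:1}} answers the question. For smooth semiconvex potentials satisfying a mild condition, which holds whenever $W$ is analytic, the solutions of \eqref{PF} converge strongly, along subsequences, to a solution of \eqref{QS}. The limit obeys an exact energy balance. The dissipation $\eps\|\partial_t\chi\|^2$ concentrates at countably many times, and at each of them it equals the cost of a chain of orbits of the gradient flow with frozen enthalpy. Following \cite{MRS12,AR17}, we speak of a \emph{Balanced Viscosity} solution.

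We deduce this from \textbf{Theorem \ref{th:2}}, on a scheme with time step $\tau$ in which the phase is updated by
\[
\chi^n\in\operatorname*{Argmin}_{z}\Big(\calF(e^n,z)+\frac\mu2\|z-\chi^{n-1}\|^2\Big),\qquad\mu=\frac\eps\tau .
\]
We obtain Balanced Viscosity solutions if $\mu\to\infty$, and \emph{Visco-Energetic} solutions, in the spirit of \cite{MS18}, if $\mu$ has a finite positive limit. Global minimization corresponds to $\mu=0$.

This strategy is taken from Rossi and Savar\'e \cite{RS17}, who showed that Balanced Viscosity solutions of rate-independent systems are the limits of Visco-Energetic ones as $\mu\uparrow\infty$. As they do, we collect the ``gap'' and ``residual'' terms of the scheme in a defect measure, we order the discrete transitions by their accumulated cost, and we pass to the limit in them as compact sets, whose holes close when $\mu\uparrow\infty$. Kuratowski limits of graphs and a Sard property are also central in \cite{ARS26}.

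In \cite{RS17} a $1$-homogeneous dissipation bounds the length of the trajectories, and the chain rule is an assumption on absolutely continuous curves. Here there is no such dissipation. We compensate for this with Theorem \ref{th:chain}, which proves the chain rule
\[
\frac{\mathrm d}{\mathrm dt}\calF(e(t),\chi(t))=\la e'(t),e(t)-\chi(t)\ra\qquad\text{for a.a.\ }t
\]
for \emph{arbitrary} selections $\chi(t)$ of critical points whose energy has bounded variation. Hence the limit cannot lose energy, outside the jump times, faster than the heat equation prescribes. Since oscillations of $\nabla\theta$ would dissipate additional energy, they do not occur. This last deduction is modeled on the argument of \cite{PK01,RS06} for global minimizers.

The mechanism is not tied to phase fields. \textbf{Theorem \ref{th:3}} shows that smooth slow-fast gradient systems in finite dimension always converge to the reduced problem. Tikhonov's theorem \cite{Tik52} requires an isolated, asymptotically stable branch of equilibria, and without it the general theory only provides measure-valued limits \cite{AV96}.

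We do not claim uniqueness of the limit. Our method also needs a smooth potential, and does not cover the double obstacle.

\head{Plan of the paper.} Section \ref{s:2} contains the assumptions, the scheme and the solution concepts. The three theorems are stated in Section \ref{s:3} and proved in Section \ref{s:4}. The proof of the chain rule occupies Section \ref{s:5}, and two lemmas on the stationary problem are deferred to the Appendix.

\section{Preliminary results and solution concepts}\label{s:2}

\subsection{The setting}
Let $\Omega\subset\R^d$, $d\le3$, be a bounded connected open set of class $\rmC^2$. We set
\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad Y:=\{z\in H^2(\Omega):\partial_nz=0\},\qquad A:=-\Delta:Y\to H,
\]
and write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the scalar product of $L^2$. The norm of $Y$ is equivalent to $\|z\|+\|Az\|$, and $Y$ is compactly embedded in $V\cap\rmC(\overline\Omega)$.

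\head{Basic assumptions.} Setting $g(r):=W'(r)+r$, we require that
\begin{gather}
W\in\rmC^\infty(\R),\qquad W\ge0,\qquad W''\ge-\lambda\ \text{ for some }\lambda\ge0,\label{W1}\tag{$\mathrm W_1$}\\
\text{for no $c>0$ does $g(\cdot+c)-g$ vanish on a nonempty open interval,}\label{W2}\tag{$\mathrm W_2$}\\
e_0=\theta_0+\chi_0\in V,\qquad\chi_0\in Y,\qquad f\in L^2(0,T;H).\label{D}\tag{$\mathrm D$}
\end{gather}
If $W\ge0$ is real analytic, then \eqref{W2} holds. Otherwise $g$ would be periodic, hence bounded, and its primitive $W(r)+r^2/2$ could not grow quadratically. In particular, $W(r)=\kappa(r^2-1)^2$ is admissible for every $\kappa>0$. We will use \eqref{W2} only to control the spatial mean of $\chi$. The initial phase need not be in equilibrium.

We define $\calF$ by \eqref{energy} on $H\times V$, and set $\calF(e,z)=+\infty$ for $z\in H\setminus V$. Its gradient in the second variable is
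\[
\calM(e,z):=Az+g(z)-e\qquad(e\in H,\ z\in Y).
\]
We call $z\in Y$ a \emph{critical point at $e$} if $\calM(e,z)=0$, and then $\calF(e,z)$ a \emph{critical value at $e$}. For $z,w\in Y$, \eqref{W1} gives
\begin{align}
\calF(e,w)-\calF(e,z)&\ge\la\calM(e,z),w-z\ra-\tfrac\lambda2\|w-z\|^2,\label{semi}\\
\la\calM(e,w)-\calM(e,z),w-z\ra&\ge-\lambda\|w-z\|^2,\label{mono}\\
\|Az\|^2&\le\|\calM(e,z)+e\|^2+2\lambda\|\nabla z\|^2.\label{ell}
\end{align}
The last inequality follows from $\la Az,g(z)\ra=\int_\Omega g'(z)|\nabla z|^2\ge-\lambda\|\nabla z\|^2$.

\head{Compact sets and Kuratowski convergence.} The letter $\calK$ denotes a closed ball of $Y$, endowed with the distance of $H$. It is a compact metric space, on which the topologies of $H$, of $V$, of $\rmC(\overline\Omega)$, and the weak topology of $Y$ coincide. Hence $\calF$ is continuous on $H\times\calK$, and $\calM$ is continuous from $H\times\calK$ to the weak topology of $H$. By \eqref{semi}, $\calF(e,\cdot)$ is Lipschitz on $\calK$, and along every Lipschitz curve $\gamma$ in $\calK$
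\begin{equation}\label{easychain}
\tfrac{\mathrm d}{\mathrm d\sigma}\calF(e,\gamma(\sigma))=\la\calM(e,\gamma(\sigma)),\gamma'(\sigma)\ra\qquad\text{a.e.}
\end{equation}
We recall Blaschke's theorem \cite[Thm.\ 4.4.15]{AT04}: every sequence of nonempty closed subsets of a compact metric space has a subsequence $(G_k)_k$ converging to a compact set $G$ in the sense of Kuratowski. This means that $G$ contains all cluster points of sequences $p_k\in G_k$, and that each point of $G$ is the limit of such a sequence.

\subsection{The incremental scheme}
For $\mu\in(0,\infty)$ and $(e,z)\in H\times Y$ we put
\begin{align*}
\Prox_\mu(e,z)&:=\operatorname*{Argmin}_{w\in H}\Big(\calF(e,w)+\frac\mu2\|w-z\|^2\Big),\\
\calR_\mu(e,z)&:=\calF(e,z)-\min_{w\in H}\Big(\calF(e,w)+\frac\mu2\|w-z\|^2\Big)\ge0 .
\end{align*}
The second quantity is the residual stability function of \cite{MS18,RS17}. Minimizers exist by the direct method. The functional $\calF(e,\cdot)+\frac\lambda2\|\cdot\|^2$ is convex, and its subdifferential in $H$ is $\calM(e,\cdot)+\lambda\,\mathrm{Id}$ with domain $Y$, by the classical theory of monotone semilinear problems \cite{Bre73}. Therefore
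\begin{equation}\label{euler}
w\in\Prox_\mu(e,z)\quad\Longrightarrow\quad w\in Y\ \text{ and }\ \calM(e,w)+\mu(w-z)=0 .
\end{equation}
Let $\tau=T/N$ and $t^n=n\tau$, and let $f^n$ be the mean of $f$ on $(t^{n-1},t^n)$. Starting from $(e^0,\chi^0)=(e_0,\chi_0)$, we define $e^n\in Y$ and then $\chi^n\in Y$ by
\begin{equation}\label{IM}\tag{$\mathrm{IM}_{\mu,\tau}$}
\frac{e^n-e^{n-1}}\tau+A\theta^n=f^n\ \text{ with }\theta^n:=e^n-\chi^{n-1},\qquad\chi^n\in\Prox_\mu(e^n,\chi^{n-1}).
\end{equation}
By \eqref{euler}, this is a discretization of \eqref{PF} with $\eps=\mu\tau$. The \emph{interpolants} of a discrete solution are the piecewise affine function with values $e^n$ at $t^n$, and the piecewise constant functions equal to $\theta^n$ and $\chi^{n-1}$ on $[t^{n-1},t^n)$.

\subsection{Balanced Viscosity and Visco-Energetic solutions}
We first describe the fast dynamics at a frozen enthalpy $\sfe\in H$.

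\begin{definition}[Orbits]
Let $\mu\in(0,\infty]$. A \emph{$\mu$-orbit at $\sfe$} is a map $\gamma:I\to\calK$, for some ball $\calK$, of the following kind.
\begin{itemize}
\item[-] If $\mu=\infty$, then $I=\R$ or $I=[a,\infty)$, $\gamma$ is Lipschitz, and $\gamma'+\calM(\sfe,\gamma)=0$ a.e. Its cost is
\[
\Trc_\infty(\sfe,\gamma):=\int_I\|\calM(\sfe,\gamma)\|\,\|\gamma'\|\dd\sigma .
\]
\item[-] If $\mu<\infty$, then $I=\Z$ or $I=\Z\cap[a,\infty)$, and $\gamma(j+1)\in\Prox_\mu(\sfe,\gamma(j))$ for all $j\in I$. Its cost is
\[
\Trc_\mu(\sfe,\gamma):=\sum_{j\in I}\Big(\frac\mu2\|\gamma(j+1)-\gamma(j)\|^2+\calR_\mu(\sfe,\gamma(j))\Big).
\]
\end{itemize}
The orbit is \emph{complete} if $I$ is unbounded from below. Its \emph{energy range} is the open interval
$\Ran(\gamma):=\big(\inf_I\calF(\sfe,\gamma),\,\sup_I\calF(\sfe,\gamma)\big)$.
A point $z$ is \emph{$\mu$-stable at $\sfe$} if the constant map $z$ is a $\mu$-orbit.
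\end{definition}

Thus $\infty$-stable points are just critical points. For $\mu<\infty$, stability means $\calR_\mu(\sfe,z)=0$, and implies criticality by \eqref{euler}.

\begin{lemma}\label{l:orbit}
The energy is nonincreasing along a $\mu$-orbit $\gamma$. The cost of $\gamma$ is the length of $\Ran(\gamma)$, and it vanishes only if $\gamma$ is constant. The infimum of the energy along $\gamma$ is the energy of a critical point in $\calK$, and so is the supremum if $\gamma$ is complete.
\end{lemma}
\begin{proof}
The first two assertions follow from \eqref{easychain} if $\mu=\infty$. If $\mu<\infty$, they hold because the $j$-th term of the cost equals $\calF(\sfe,\gamma(j))-\calF(\sfe,\gamma(j+1))$. As the cost is finite, $\|\calM(\sfe,\gamma)\|^2$ is integrable or, by \eqref{euler}, summable. Hence, at each infinite end of $I$, there is a sequence along which $\calM(\sfe,\gamma)\to0$ and $\gamma$ converges in $\calK$. Its limit is a critical point with the required energy.
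\end{proof}

A jump may involve several orbits, as well as continua of stable points which are crossed at no cost.

\begin{definition}[Transitions]
A \emph{$\mu$-transition at $\sfe$} is a nonempty compact set $\Gamma\subset\calK$, together with an at most countable (possibly empty) family $(\gamma_i)_i$ of nonconstant $\mu$-orbits at $\sfe$ with values in $\Gamma$, such that
\begin{itemize}
\item[$(\mathrm T_1)$] every point of $\Gamma$ is $\mu$-stable or lies on some $\gamma_i$;
\item[$(\mathrm T_2)$] the intervals $\Ran(\gamma_i)$ are pairwise disjoint and cover almost all of $[\min_\Gamma\calF(\sfe,\cdot),\max_\Gamma\calF(\sfe,\cdot)]$;
\item[$(\mathrm T_3)$] whenever $\Gamma$ is the union of two disjoint nonempty compact sets, some $\gamma_i$ meets both.
\end{itemize}
Its cost is
$\Trc_\mu(\sfe,\Gamma):=\sum_i\Trc_\mu(\sfe,\gamma_i)=\max_\Gamma\calF(\sfe,\cdot)-\min_\Gamma\calF(\sfe,\cdot)$.
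\end{definition}

By $(\mathrm T_3)$, every $\infty$-transition is connected. For any $\mu$, a transition of zero cost is a connected set of $\mu$-stable points with the same energy.

\begin{definition}[Solutions]\label{d:sol}
A \emph{solution of \eqref{QS}} is a pair $(\theta,\chi)$ with $\chi\in L^\infty(0,T;Y)$ and $e:=\theta+\chi\in H^1(0,T;H)\cap L^2(0,T;Y)$, such that
\[
e(0)=e_0,\qquad e'+A\theta=f\quad\text{and}\quad\calM(e,\chi)=0\quad\text{a.e.\ in }(0,T).
\]
It is a \emph{Balanced Viscosity} solution (for $\mu=\infty$), or a \emph{$\mu$-Visco-Energetic} solution (for $\mu<\infty$), if there is a compact set $G\subset[0,T]\times\calK$ whose sections $\Gamma(t):=\{z:(t,z)\in G\}$ satisfy
\begin{itemize}
\item[-] the stability condition: $\chi_0\in\Gamma(0)$ and, for a.a.\ $t$, $\chi(t)$ belongs to $\Gamma(t)$ and is $\mu$-stable at $e(t)$;
\item[-] the jump condition: $\Gamma(t)$ is a $\mu$-transition at $e(t)$ for every $t\in[0,T)$, and all the orbits are complete, except possibly for one orbit in $\Gamma(0)$ starting from $\chi_0$;
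\item[-] the energy balance: for every $t\in[0,T)$
\begin{equation}\label{EB}\tag{$\mathrm E_\mu$}
\min_{\Gamma(t)}\calF(e(t),\cdot)+\int_0^t\|\nabla\theta\|^2\dd s+\sum_{s\in[0,t]}\Trc_\mu(e(s),\Gamma(s))=\calF(e_0,\chi_0)+\int_0^t\la f,\theta\ra\dd s .
\end{equation}
\end{itemize}
\end{definition}

The cost is positive at countably many times at most, so the first term in \eqref{EB} is $\calF(e(t),\chi(t))$ for a.a.\ $t$. Since $G$ is closed, $\Gamma(t)$ contains all essential cluster points of $\chi$ at $t$. By \eqref{EB}, those from the left lie at the top energy level of $\Gamma(t)$, and those from the right at the bottom level.

\section{Main results}\label{s:3}

For $\eps>0$, the Cauchy problem for \eqref{PF} has a unique solution with $e,\chi\in H^1(0,T;H)\cap L^2(0,T;Y)$. This is classical, and we will recover it in Section \ref{ss:4.2}.

\begin{maintheorem}[The vanishing-relaxation limit]\label{th:1}
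Assume \eqref{W1}, \eqref{W2} and \eqref{D}. Let $\eps_k\downarrow0$, let $(\theta_k,\chi_k)$ solve \eqref{PF} with $\eps=\eps_k$ and initial data $(\theta_0,\chi_0)$, and set $e_k=\theta_k+\chi_k$. Then $(\chi_k)_k$ is bounded in $L^\infty(0,T;Y)$, and there are a subsequence and a Balanced Viscosity solution $(\theta,\chi)$ of \eqref{QS} such that
\begin{equation}\label{conv}
\begin{gathered}
e_k\to e\ \text{ in }\rmC([0,T];H),\qquad\theta_k\to\theta\ \text{ in }L^2(0,T;V),\\
\chi_k(t)\to\chi(t)\ \text{ in }V\cap\rmC(\overline\Omega)\ \text{ for a.a.\ }t\in(0,T).
\end{gathered}
\end{equation}
Moreover, the set $G$ in Definition \ref{d:sol} is the Kuratowski limit of the graphs of $\chi_k$, and
\begin{equation}\label{dissconv}
\eps_k\int_0^t\|\chi_k'\|^2\dd s\to\sum_{s\in[0,t]}\Trc_\infty(e(s),\Gamma(s))\qquad\text{for a.a.\ }t\in(0,T).
\end{equation}
\end{maintheorem}

These limits need not be global minimizers. Take $W(r)=(r^2-1)^2$, so that $g(r)=4r^3-3r$, and $\chi_0\equiv-1$, $\theta_0\equiv0$, $f\equiv1$. The solution of \eqref{PF} is constant in space, with $e(t)=t-1$ and $\eps\chi'=e-g(\chi)$. Since $g(-1/2)=1$, we have $\chi(t)\le-1/2$ for all $t<2$. On the other hand, the global minimizer of $\calF(e(t),\cdot)$ is a positive constant as soon as $t>1$.

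\begin{maintheorem}[Convergence of the incremental scheme]\label{th:2}
Assume \eqref{W1}, \eqref{W2} and \eqref{D}. Let $\tau_k=T/N_k$ and $\mu_k\in(0,\infty)$ satisfy
\[
\tau_k\to0,\qquad\mu_k\tau_k\to0,\qquad\mu_k\to\mu\in(0,\infty],
\]
and let $(e_k,\theta_k,\chi_k)$ be the interpolants of any solutions of $(\mathrm{IM}_{\mu_k,\tau_k})$. Then, along a subsequence, \eqref{conv} holds and the graphs of $\chi_k$ converge to a compact set $G$. With this set, $(\theta,\chi)$ is a Balanced Viscosity solution of \eqref{QS} if $\mu=\infty$, and a $\mu$-Visco-Energetic solution if $\mu<\infty$.
\end{maintheorem}

\begin{maintheorem}[Slow-fast gradient systems]\label{th:3}
Let $F\in\rmC^\infty(\R^n\times\R^m)$ have compact sublevels, let $\eps_k\downarrow0$, and let $(x_k,y_k)$ solve
\[
x_k'=-\nabla_xF(x_k,y_k),\qquad\eps_ky_k'=-\nabla_yF(x_k,y_k)\qquad\text{in }(0,T),
\]
with a fixed initial datum $(x_0,y_0)$. Then, along a subsequence, $x_k$ converges strongly in $H^1(0,T;\R^n)$ to some $x$, and the measures $\eps_k|y_k'|^2\dd t$ converge weakly$^*$ to a purely atomic measure. For a.a.\ $t$, every cluster point $y$ of $(y_k(t))_k$ satisfies
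\[
x'(t)=-\nabla_xF(x(t),y),\qquad\nabla_yF(x(t),y)=0 .
\]
\end{maintheorem}

\section{Proofs of Theorems \ref{th:1}, \ref{th:2} and \ref{th:3}}\label{s:4}

\head{A priori estimates.} For a solution of \eqref{IM} we set
\begin{gather*}
\sfE^n:=\calF(e^n,\chi^n),\qquad\xi^n:=\calM(e^n,\chi^n),\\
D^n:=\frac\mu2\|\chi^n-\chi^{n-1}\|^2+\calR_\mu(e^n,\chi^{n-1})+\frac12\|e^n-e^{n-1}\|^2 .
\end{gather*}
By \eqref{euler}, $\xi^n=-\mu(\chi^n-\chi^{n-1})$ for $n\ge1$.

\begin{proposition}\label{p:apriori}
For $n=1,\dots,N$ we have
\begin{equation}\label{disc-id}
\sfE^n+D^n=\sfE^{n-1}+\tau\big(\la f^n,\theta^n\ra-\|\nabla\theta^n\|^2\big).
\end{equation}
There is a constant $C$, depending only on $\Omega$, $T$, $W$ and the data, such that for $\tau\le1$ and $\mu\tau\le1$
\begin{equation}\label{bounds}
\max_n\big(\|\chi^n\|_Y+\|e^n\|_V+\|\xi^n\|\big)+\sum_{n=1}^N\Big(D^n+\frac{\|e^n-e^{n-1}\|^2}\tau+\tau\|Ae^n\|^2\Big)\le C .
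\end{equation}
\end{proposition}
\begin{proof}
Identity \eqref{disc-id} follows from the first equation in \eqref{IM} and from
\begin{align*}
\calF(e^n,\chi^{n-1})&=\sfE^{n-1}+\la\theta^n,e^n-e^{n-1}\ra-\tfrac12\|e^n-e^{n-1}\|^2,\\
\calF(e^n,\chi^{n-1})&=\sfE^n+\tfrac\mu2\|\chi^n-\chi^{n-1}\|^2+\calR_\mu(e^n,\chi^{n-1}).
\end{align*}
Since $\|\theta^n\|^2\le4\sfE^{n-1}+4D^n$, we have $\la f^n,\theta^n\ra\le2\|f^n\|^2+\frac12(\sfE^{n-1}+D^n)$. The discrete Gronwall lemma then bounds $\max_n\sfE^n$ and $\sum_nD^n$. Integrating the first equation in \eqref{IM} over $\Omega$, we bound the mean of $e^n$, hence that of $\chi^n$. Thus $\|\chi^n\|_V+\|e^n\|\le C$. Moreover,
\[
\sum_{n=1}^N\tau\|\xi^n\|^2\le2\mu\tau\sum_{n=1}^ND^n\le C,
\]
so that $\sum_{n=0}^N\tau\|A\chi^n\|^2\le C$ by \eqref{ell}. We now test $\tau^{-1}(e^n-e^{n-1})+Ae^n=f^n+A\chi^{n-1}$ by $e^n-e^{n-1}$ and sum over $n$. This bounds $\max_n\|\nabla e^n\|$ and $\sum_n\tau^{-1}\|e^n-e^{n-1}\|^2$, and then $\sum_n\tau\|Ae^n\|^2$ by comparison.

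Finally, we test
\[
\xi^n-\xi^{n-1}=\calM(e^n,\chi^n)-\calM(e^n,\chi^{n-1})-(e^n-e^{n-1})
\]
by $\xi^n=-\mu(\chi^n-\chi^{n-1})$. By \eqref{mono},
\[
\tfrac12\|\xi^n\|^2-\tfrac12\|\xi^{n-1}\|^2\le2\lambda D^n+\|e^n-e^{n-1}\|\,\|\xi^n\| .
\]
The sum of the right-hand sides is bounded, by the previous estimates and the Cauchy--Schwarz inequality. Hence $\|\xi^n\|\le C$, and $\|\chi^n\|_Y\le C$ by \eqref{ell}.
\end{proof}

\head{The chain rule.} The following result replaces the missing estimate on $\partial_t\chi$. It will be proved in Section \ref{s:5}.

\begin{theorem}\label{th:chain}
Let $F:X\times Y\to\R$ be either the functional $\calF$ on $H\times Y$, with $W$ satisfying \eqref{W1}, or any $\rmC^\infty$ function on $X\times Y=\R^n\times\R^m$. Let $x\in W^{1,1}(0,T;X)$, let $\sfE:[0,T]\to\R$ be right-continuous and of bounded variation, and set
\[
C(t):=\{y\in Y:\ \rmD_yF(x(t),y)=0,\ F(x(t),y)=\sfE(t)\}.
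\]
\begin{enumerate}
\item For every $\bar x\in X$, the critical values of $F(\bar x,\cdot)$ form a Lebesgue null set.
\item For a.a.\ $t\in(0,T)$, we have $\sfE'(t)=\rmD_xF(x(t),y)\,x'(t)$ for all $y\in C(t)$.
\item If $C(t)\ne\emptyset$ for all but countably many $t$, then the singular part of the distributional derivative of $\sfE$ is purely atomic.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{th:2}}\label{ss:4.1}
We attach an index $k$ to all discrete quantities and do not relabel subsequences. By Proposition \ref{p:apriori}, for large $k$ all the points $\chi_k^n$ lie in a fixed ball $\calK$.

\head{Compactness.} By \eqref{bounds} and the Arzel\`a--Ascoli theorem, we may assume that $e_k\to e$ in $\rmC([0,T];H)$ and weakly in $H^1(0,T;H)$. The piecewise constant function $\theta_k+\chi_k$ differs from $e_k$ by at most $C\sqrt{\tau_k}$ in $H$, and it is bounded in $L^2(0,T;Y)$. By interpolation,
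\begin{equation}\label{e-strong}
\theta_k+\chi_k\to e\qquad\text{in }L^\infty(0,T;H)\cap L^2(0,T;V).
\end{equation}
We may also assume that $\chi_k\weaksto\chi$ in $L^\infty(0,T;Y)$, and that $\theta_k\weaksto\theta=e-\chi$ in $L^\infty(0,T;V)\cap L^2(0,T;Y)$. Then $e(0)=e_0$ and $e'+A\theta=f$. After a further extraction,
\[
\|\nabla\theta_k\|^2\weaksto q\ \text{ in }L^\infty(0,T),\qquad
\eta_k:=\sum_{n=1}^{N_k}D_k^n\,\delta_{n\tau_k}\weaksto\eta\ \text{ as measures on }[0,T],
\]
and the sets $\{(n\tau_k,\chi_k^n):0\le n\le N_k\}$ converge to a compact set $G\subset[0,T]\times\calK$. The graphs of $\chi_k$ have the same limit. By weak lower semicontinuity, $q\ge\|\nabla\theta\|^2$ a.e. We define
\begin{equation}\label{limE}
\sfE(t):=\calF(e_0,\chi_0)+\int_0^t\big(\la f,\theta\ra-q\big)\dd s-\eta([0,t]),\qquad\sfE_-(t):=\sfE(t)+\eta(\{t\}),
\end{equation}
and we denote by $J$ the countable set of the atoms of $\eta$ in $[0,T)$.

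We say that a sequence of indices $(n_k)_k$ \emph{concentrates at $t$} if $n_k\tau_k\to t$. In this case $e_k^{n_k}\to e(t)$, and all cluster points of $\chi_k^{n_k}$ belong to $\Gamma(t)$. Conversely, each point of $\Gamma(t)$ is the limit of $\chi_k^{n_k}$ for some such sequence. Summing \eqref{disc-id}, we see that, if $n_k\le m_k$ both concentrate at $t$,
\begin{gather}
\sfE(t)\le\liminf_k\sfE_k^{n_k}\le\limsup_k\sfE_k^{n_k}\le\sfE_-(t),\label{sandwich}\\
\limsup_k\big(\sfE_k^{m_k}-\sfE_k^{n_k}\big)\le0 .\label{almostmono}
\end{gather}
For $t\in[0,T)$ there are sequences $n_k^-\le n_k^+$ concentrating at $t$ with
\begin{equation}\label{npm}
\sfE_k^{n_k^-}\to\sfE_-(t),\qquad\sfE_k^{n_k^+}\to\sfE(t).
\end{equation}
To find them, apply \eqref{sandwich} at times outside $J$ that tend to $t$ from either side, and use a diagonal argument; if $t=0$, take $n_k^-=0$. In particular,
\begin{equation}\label{minmax}
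\min_{\Gamma(t)}\calF(e(t),\cdot)=\sfE(t),\qquad\max_{\Gamma(t)}\calF(e(t),\cdot)=\sfE_-(t)\qquad\text{for all }t\in[0,T).
\end{equation}

To resolve the jumps we pass to the fast time scale. Put $h_k:=1$ if $\mu<\infty$, and $h_k:=1/\mu_k$ if $\mu=\infty$. In both cases $\tau_k/h_k\to0$. Given $(n_k)_k$ concentrating at $t\in[0,T)$, we define
\[
\gamma_k(jh_k):=\chi_k^{n_k+j}\qquad\text{for }-n_k\le j\le N_k-n_k .
\]
If $\mu=\infty$, we interpolate affinely, and extend $\gamma_k$ to the left by the constant $\chi_0$.

\claim{1}{along a subsequence, $\gamma_k$ converges to a $\mu$-orbit $\gamma$ at $e(t)$ with values in $\Gamma(t)$. Either $\gamma$ is complete, or $t=0$ and $\gamma$ starts from $\chi_0$. We call $\gamma$ a blow-up at $t$.}
We have $(N_k-n_k)h_k\to\infty$, and we may assume that $-n_kh_k\to a\in[-\infty,0]$. The limit $a$ can be finite only if $t=0$. The indices $n_k+j_k$ concentrate at $t$ whenever $j_kh_k$ stays bounded.

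If $\mu<\infty$, we extract a subsequence along which $\gamma_k(j)$ converges in $\calK$ for each integer $j\ge a$. We then pass to the limit in the minimality of $\chi_k^{n_k+j+1}$, using the continuity of $\calF$ on $H\times\calK$. This gives $\gamma(j+1)\in\Prox_\mu(e(t),\gamma(j))$.

If $\mu=\infty$, then $\gamma_k'=-\calM(e_k^{n_k+j},\chi_k^{n_k+j})$ on the interval $((j-1)h_k,jh_k)$. By \eqref{bounds} the curves $\gamma_k$ are equi-Lipschitz in $\calK$, so a subsequence converges locally uniformly. Since $\calM$ is bounded and weakly continuous, we can pass to the limit in the integrated equation. We obtain $\gamma'+\calM(e(t),\gamma)=0$ a.e.\ in $(a,\infty)$.

In both cases the limit takes values in $\Gamma(t)$, and $\gamma(a)=\chi_0$ if $a$ is finite.

\claim{2}{two blow-ups $\gamma,\tilde\gamma$ at $t$, obtained along a common subsequence, are translates of each other or have disjoint energy ranges.}
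Let them be generated by $(n_k)_k$ and $(\tilde n_k)_k$. We may assume that $(\tilde n_k-n_k)h_k\to\sigma\in[-\infty,\infty]$. If $\sigma$ is finite, then $\tilde\gamma=\gamma(\cdot+\sigma)$. If $\sigma=+\infty$, then \eqref{almostmono} gives $\sup\calF(e(t),\tilde\gamma)\le\inf\calF(e(t),\gamma)$. The case $\sigma=-\infty$ is symmetric.

\claim{3}{for every $t\in[0,T)$, the set $\Gamma(t)$ is a $\mu$-transition at $e(t)$ with cost $\eta(\{t\})$.}
We select the orbits according to the energy level, that is, to the cost accumulated along the jump. For $t\in J$, let $R_t$ be the interval $(\sfE(t),\sfE_-(t))$ deprived of the energies of the critical points at $e(t)$ that lie in $\calK$. These energies form a compact set, which is negligible by Theorem \ref{th:chain}(1). Hence $R_t$ is open and has full measure in the interval.

For each rational $r\in R_t$ and large $k$, \eqref{npm} provides an index $n_k\in[n_k^-,n_k^+)$ with
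\[
\sfE_k^{n_k}>r\ge\sfE_k^{n_k+1}.
\]
There are countably many pairs $(t,r)$. By a diagonal argument, we may assume that each of the corresponding sequences generates a blow-up $\gamma_{t,r}$ along the whole sequence. By construction,
\[
\inf\calF(e(t),\gamma_{t,r})\le r\le\sup\calF(e(t),\gamma_{t,r}).
\]
Neither of these two extreme values belongs to $R_t$. This follows from Lemma \ref{l:orbit}, and from $\calF(e_0,\chi_0)=\sfE_-(0)$ if the orbit is not complete. Therefore $\Ran(\gamma_{t,r})$ contains the connected component of $R_t$ through $r$, and these ranges cover $R_t$.

We keep one of the orbits $\gamma_{t,r}$ in each class of translates; for $t\notin J$ we take the empty family. Claim 2 and \eqref{minmax} give $(\mathrm T_2)$ and the value of the cost. At most one of the chosen orbits is incomplete, because two of them would have intersecting ranges. Furthermore,
\begin{equation}\label{all}
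\text{every nonconstant blow-up at $t$ is a translate of one of the chosen orbits.}
\end{equation}
Indeed, its range is a nonempty open subinterval of $(\sfE(t),\sfE_-(t))$. Thus $t\in J$, the range meets $R_t$, and Claim 2 applies. By Claim 1, each point of $\Gamma(t)$ is the value $\gamma(0)$ of some blow-up. Hence \eqref{all} implies $(\mathrm T_1)$.

To prove $(\mathrm T_3)$, let $\Gamma(t)$ be the union of two disjoint nonempty compact sets $\Gamma_1,\Gamma_2$. Choose $(n_k^1)_k$ and $(n_k^2)_k$ concentrating at $t$ such that $\chi_k^{n_k^i}$ converges to a point of $\Gamma_i$. The distance of $\chi_k^n$ from $\Gamma(t)$ tends to zero, uniformly for $n$ between $n_k^1$ and $n_k^2$. So there is $(n_k)_k$ concentrating at $t$ such that, along a subsequence, $\chi_k^{n_k}$ and $\chi_k^{n_k+1}$ converge to points of different sets $\Gamma_i$. If $\mu=\infty$ this is impossible, since
\[
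\|\chi_k^{n_k+1}-\chi_k^{n_k}\|^2\le2D_k^{n_k+1}/\mu_k\to0 .
\]
If $\mu<\infty$, the blow-up generated by $(n_k)_k$ meets both sets, and we conclude by \eqref{all}.

\claim{4}{the measure $\eta$ is purely atomic, $q=\|\nabla\theta\|^2$, and $\nabla\theta_k\to\nabla\theta$ strongly in $L^2(\Omega\times(0,T))$.}
By Claim 3, for $t\in(0,T)\setminus J$ the set $\Gamma(t)$ is nonempty and consists of critical points at $e(t)$ with energy $\sfE(t)$. We apply Theorem \ref{th:chain} with $x=e$. Part (3) shows that the singular part of $\eta$ is purely atomic. Part (2) shows that, for a.a.\ $t$,
\[
\sfE'(t)=\la e'(t),e(t)-z\ra\qquad\text{for all }z\in\Gamma(t).
\]
All cluster points of $\chi_k(t)$ lie in $\Gamma(t)$. In view of \eqref{e-strong}, it follows that
\[
\la e'(t),\theta_k(t)\ra\to\sfE'(t)\qquad\text{for a.a.\ }t .
\]
These functions are dominated by $C\|e'(t)\|$, and they converge weakly to $\la e',\theta\ra$. Since $e'+A\theta=f$, we infer that
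\[
\sfE'=\la e',\theta\ra=\la f,\theta\ra-\|\nabla\theta\|^2\qquad\text{a.e.}
\]
On the other hand, \eqref{limE} gives $\sfE'=\la f,\theta\ra-q-\eta_{\mathrm{ac}}$, where $\eta_{\mathrm{ac}}$ is the density of the absolutely continuous part of $\eta$. Hence
\[
\big(q-\|\nabla\theta\|^2\big)+\eta_{\mathrm{ac}}=0\qquad\text{a.e.}
\]
Both terms are nonnegative, so both vanish. In particular, the $L^2$ norms of $\nabla\theta_k$ converge to the norm of $\nabla\theta$, and the weak convergence is strong.

\claim{5}{along a subsequence, $\chi_k(t)\to\chi(t)\in\Gamma(t)$ in $\calK$ for a.a.\ $t$.}
By Claim 4 and \eqref{e-strong}, we may assume that $\nabla\chi_k(t)\to\nabla\chi(t)$ in $L^2(\Omega)$ for a.a.\ $t$. Fix such a time $t\notin J$. Any two cluster points of $\chi_k(t)$ have the same gradient, so they differ by a constant. They belong to $\Gamma(t)$, which is a connected set of critical points by Claim 3. By Lemma \ref{l:constants} they coincide. Thus $\chi_k(t)$ converges in $\calK$ for a.a.\ $t$, and dominated convergence identifies the limit with $\chi(t)$.

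\smallskip
Claim 5 and \eqref{e-strong} yield \eqref{conv}. Since $\chi(t)\in\Gamma(t)$ and $t\notin J$ for a.a.\ $t$, the point $\chi(t)$ is $\mu$-stable, and in particular $\calM(e(t),\chi(t))=0$. The jump condition follows from Claims 1 and 3. The balance \eqref{EB} follows from \eqref{limE}, \eqref{minmax}, and Claims 3 and 4. \qed

\subsection{Proof of Theorem \ref{th:1}}\label{ss:4.2}
Fix $\eps>0$. The differences $\tilde e,\tilde\chi$ of two solutions of \eqref{PF} satisfy
\[
\frac12\frac{\mathrm d}{\mathrm dt}\big(\|\tilde e\|^2+\eps\|\tilde\chi\|^2\big)+\|\nabla\tilde e\|^2+\|\nabla\tilde\chi\|^2
\le\la\nabla\tilde e,\nabla\tilde\chi\ra+\lambda\|\tilde\chi\|^2+\la\tilde e,\tilde\chi\ra ,
\]
so uniqueness follows from Gronwall's lemma.

Now let $\eps\le1$, and let $\tau\downarrow0$ in \eqref{IM} with $\mu=\eps/\tau$. We have
\[
\eps\,\frac{\chi^n-\chi^{n-1}}\tau=-\calM(e^n,\chi^n),
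\]
and the right-hand side is bounded by \eqref{bounds}. By the Arzel\`a--Ascoli theorem and the weak continuity of $\calM$, the interpolants of $e^n$ and $\chi^n$ converge in $H$, uniformly in time, to the solution $(e_\eps,\chi_\eps)$ of \eqref{PF}. This solution inherits the bounds: $\chi_\eps$ is Lipschitz with values in $\calK$, and $e_\eps$ is bounded in $L^2(0,T;Y)$ independently of $\eps$.

We can therefore choose $\tau_k\le\eps_k/k$ so small that the interpolants of a discrete solution with $\mu_k=\eps_k/\tau_k\ge k$ are within $1/k$ of $(e_{\eps_k},\chi_{\eps_k})$ in $H$, uniformly in time. Theorem \ref{th:2} applies to these discrete solutions, with $\mu=\infty$. Its conclusions carry over to $(e_{\eps_k},\chi_{\eps_k})$, because the topologies of $H$ and $V\cap\rmC(\overline\Omega)$ coincide on $\calK$ and $e_{\eps_k}$ is bounded in $L^2(0,T;Y)$. Finally, by \eqref{easychain} the solutions of \eqref{PF} satisfy
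\[
\calF(e_\eps(t),\chi_\eps(t))+\int_0^t\big(\|\nabla\theta_\eps\|^2+\eps\|\chi_\eps'\|^2\big)\dd s=\calF(e_0,\chi_0)+\int_0^t\la f,\theta_\eps\ra\dd s .
\]
We pass to the limit by \eqref{conv} and compare with \eqref{EB}. This gives \eqref{dissconv}. \qed

\subsection{Proof of Theorem \ref{th:3}}
Let $\eta_k:=\eps_k|y_k'|^2\dd t$. The identity
\[
F(x_k(t),y_k(t))+\int_0^t|x_k'|^2\dd s+\eta_k([0,t])=F(x_0,y_0)
\]
confines the trajectories to a compact set. Thus the curves $x_k$ are equi-Lipschitz and the measures $\eta_k$ are bounded. Along a subsequence, $x_k\to x$ uniformly, $|x_k'|^2\weaksto q\ge|x'|^2$ in $L^\infty(0,T)$, and $\eta_k\weaksto\eta$. Put
\[
\sfE(t):=F(x_0,y_0)-\int_0^tq\dd s-\eta([0,t]).
\]
Suppose that $t\in(0,T)$ is not an atom of $\eta$, and let $y$ be a cluster point of $y_k(t)$. Then $F(x(t),y)=\sfE(t)$. Along a subsequence, the curves $\sigma\mapsto y_k(t+\eps_k\sigma)$ converge in $\rmC^1([0,1])$ to the solution of $\gamma'=-\nabla_yF(x(t),\gamma)$ with $\gamma(0)=y$. Since
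\[
\int_0^1|\gamma'|^2\dd\sigma\le\limsup_k\eta_k([t,t+\eps_k])=0,
\]
we find $\nabla_yF(x(t),y)=0$.

By Theorem \ref{th:chain}, the singular part of $\eta$ is purely atomic, and
\[
-x_k'\cdot x'=\nabla_xF(x_k,y_k)\cdot x'\to\sfE'\qquad\text{a.e.}
\]
As $x_k'\weaksto x'$, this gives $-|x'|^2=\sfE'=-q-\eta_{\mathrm{ac}}$. Hence $\eta_{\mathrm{ac}}=0$ and $q=|x'|^2$, so that $x_k'\to x'$ in $L^2$. Along a further subsequence the convergence holds a.e., and the last assertion follows from the equation for $x_k$. \qed

\section{Proof of Theorem \ref{th:chain}}\label{s:5}

The core of the argument is a version of Sard's theorem along an arbitrary curve of parameters. Its proof follows the induction in \cite[\S3]{Mil65}, carried out in the variable $y$ only. For other parametric versions of the Morse--Sard argument, see \cite{Mor01}.

Let $X$ be a separable Banach space, let $I\subset\R$ be an open interval, and let $x:I\to X$ and $r:I\to\R$ be arbitrary maps. Given a smooth function $\phi$ of the variables $(x,y)$, we say that a pair $(s,y)$ is \emph{bad for $\phi$} if $x$ and $r$ are differentiable at $s$, the point $(x(s),y)$ is in the domain of $\phi$, and
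\[
\rmD_y\phi(x(s),y)=0,\qquad\phi(x(s),y)=r(s),\qquad r'(s)\ne\rmD_x\phi(x(s),y)\,x'(s).
\]

\begin{proposition}\label{p:sard}
Let $m\ge0$, let $U\subset X\times\R^m$ be open, and let $\phi\in\rmC^\infty(U)$. Then the set of all $s\in I$ for which some pair $(s,y)$ is bad for $\phi$ is Lebesgue negligible.
\end{proposition}

\begin{proof}
Let $B$ be the set of bad pairs. Let $B_0\subset B$ consist of the pairs for which all derivatives $\partial_y^\alpha\phi(x(s),y)$ with $1\le|\alpha|\le m$ vanish. Note that $B_0=B$ if $m\le1$.

\head{Step 1: the projection of $B_0$ is negligible.} Fix $(s,y)\in B_0$, and let $(\tilde s,\tilde y)\in B$ tend to $(s,y)$. We use the differentiability of $x$ at $s$, the continuity of $\rmD_x\phi$, and Taylor's formula in $y$ to write
\begin{align*}
r(\tilde s)-r(s)&=\big[\phi(x(\tilde s),\tilde y)-\phi(x(s),\tilde y)\big]+\big[\phi(x(s),\tilde y)-\phi(x(s),y)\big]\\
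&=\rmD_x\phi(x(s),y)\,x'(s)\,(\tilde s-s)+o(|\tilde s-s|)+O(|\tilde y-y|^{m+1}).
\end{align*}
The left-hand side equals $r'(s)(\tilde s-s)+o(|\tilde s-s|)$. Since $(s,y)$ is bad, the two linear terms are different. Hence there is $j\in\N$, depending on $(s,y)$, such that
\begin{equation}\label{holder}
|\tilde s-s|\le j\,|\tilde y-y|^{m+1}\qquad\text{for all }(\tilde s,\tilde y)\in B\text{ with }|\tilde s-s|+|\tilde y-y|\le1/j .
\end{equation}
Consequently, $B_0$ is a countable union of bounded sets $B'$, on each of which the inequality in \eqref{holder} holds for any two pairs, with a fixed $j$. If $m=0$, each $B'$ has at most one element. If $m\ge1$, we cover the $y$-projection of $B'$ by $O(\rho^{-m})$ cubes of side $\rho$. The times corresponding to one cube form a set of diameter $O(\rho^{m+1})$. Thus the $s$-projection of $B'$ has outer measure $O(\rho)$, and we let $\rho\downarrow0$.

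\head{Step 2: induction on $m$.} Step 1 proves the statement for $m\le1$. Let $m\ge2$ and $(s,y)\in B\setminus B_0$. Consider a nonvanishing $y$-derivative of $\phi$ at $(x(s),y)$ of least positive order. This order is at least two. So there are $\alpha$ with $|\alpha|\ge1$ and an index $i$ such that $(x(s),y)$ belongs to
\[
\Sigma_{\alpha,i}:=\{\partial_y^\alpha\phi=0,\ \partial_{y_i}\partial_y^\alpha\phi\ne0\}.
\]
By the implicit function theorem and the Lindel\"of property, $\Sigma_{\alpha,i}$ is covered by countably many graphs $\{y_i=\psi(x,\hat y)\}\subset U$. Here $\hat y\in\R^{m-1}$ collects the other components of $y$, and $\psi$ is smooth on an open subset of $X\times\R^{m-1}$.

Let $\tilde\phi(x,\hat y)$ be the restriction of $\phi$ to one of these graphs. At the points of the graph where $\rmD_y\phi=0$, we have $\rmD_{\hat y}\tilde\phi=0$ and $\rmD_x\tilde\phi=\rmD_x\phi$. Therefore, if $(s,y)$ is bad for $\phi$ and $(x(s),y)$ lies on the graph, then $(s,\hat y)$ is bad for $\tilde\phi$. The induction hypothesis, applied to these countably many functions, completes the proof.
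\end{proof}

\head{Conclusion of the proof of Theorem \ref{th:chain}.} The statement of Proposition \ref{p:sard} holds with $F$ in place of $\phi$. In finite dimension there is nothing to prove. For $F=\calF$, we cover the set $\{\calM=0\}\subset H\times Y$ by countably many of the neighborhoods given by Lemma \ref{l:reduction}. In each of them, a bad pair $(s,z)$ for $\calF$ yields a bad pair $(s,Pz)$ for the reduced function $\phi$.

Part (1) now follows by taking $x\equiv\bar x$ and $r(s)=s$. Part (2) follows by taking $r=\sfE$, since $x$ and $\sfE$ are differentiable almost everywhere.

For part (3) we reparameterize. Let $\rmD\sfE$ be the distributional derivative of $\sfE$ in $(0,T)$. Let $\rmD^s\sfE$ be its singular part, which is concentrated on a Lebesgue null Borel set $S$. Define
\[
\nu:=\mathcal L^1+|\rmD^s\sfE|,\qquad\sft(s):=\inf\{t:\nu((0,t])\ge s\}\quad\text{for }s\in I:=\big(0,\nu((0,T))\big).
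\]
The map $\sft$ pushes the Lebesgue measure on $I$ forward to $\nu$. Let $\varrho$ be the density of $\rmD\sfE$ with respect to $\nu$, so that $|\varrho|=1$ holds $\nu$-a.e.\ in $S$. Set $v:=x'$ outside $S$ and $v:=0$ on $S$. The functions
\[
\hat x(s):=x(0)+\int_0^sv(\sft(\sigma))\dd\sigma,\qquad r(s):=\sfE(0)+\int_0^s\varrho(\sft(\sigma))\dd\sigma
\]
are absolutely continuous. If $t=\sft(s)$ is not an atom of $\nu$, then $\sft^{-1}((0,t])=(0,s]$, whence $\hat x(s)=x(t)$ and $r(s)=\sfE(t)$.

Let $S'$ be obtained from $S$ by removing the atoms of $\nu$ and the countably many times at which $C(t)$ is empty. For a.a.\ $s\in\sft^{-1}(S')$ we have $\hat x'(s)=0$ and $|r'(s)|=1$. For such $s$ and any $y\in C(\sft(s))$, the pair $(s,y)$ is bad for $F$ along $(\hat x,r)$. Hence $\nu(S')=\mathcal L^1(\sft^{-1}(S'))=0$, and $\rmD^s\sfE$ is concentrated on a countable set. \qed

\appendix
\section{Auxiliary results}

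The first lemma is a Lyapunov--Schmidt reduction, with the enthalpy as a parameter. Let $P$ be the orthogonal projection of $H$ onto the finite-dimensional space spanned by the eigenfunctions of $A$ with eigenvalue at most $\lambda$.

\begin{lemma}\label{l:reduction}
Assume \eqref{W1}, and let $\calM(e_*,z_*)=0$. There are a neighborhood $O$ of $(e_*,z_*)$ in $H\times Y$, an open set $U\subset H\times PH$, and a function $\phi\in\rmC^\infty(U)$ with the following property. If $(e,z)\in O$ and $\calM(e,z)=0$, then $(e,Pz)\in U$ and
\[
\phi(e,Pz)=\calF(e,z),\qquad\rmD_y\phi(e,Pz)=0,\qquad\rmD_e\phi(e,Pz)=\rmD_e\calF(e,z)=e-z .
\]
\end{lemma}
\begin{proof}
Since $Y\subset\rmC(\overline\Omega)$, the maps $\calF$ and $\calM$ are of class $\rmC^\infty$ on $H\times Y$, and $\rmD_z\calF(e,z)w=\la\calM(e,z),w\ra$. Let $Q:=\mathrm{Id}-P$. The operator $L:=Q(A+g'(z_*)):QY\to QH$ is a compact perturbation of the isomorphism $A+\mathrm{Id}$. It is injective, because $\la Aw,w\ra\ge\lambda\|w\|^2$ on $QY$ and $g'\ge1-\lambda$. Hence $L$ is an isomorphism.

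By the implicit function theorem, near $(e_*,z_*)$ the equation $Q\calM(e,z)=0$ is equivalent to $Qz=w(e,Pz)$, for a smooth map $w$. We set $\phi(e,y):=\calF(e,y+w(e,y))$. If $\calM(e,z)=0$, then $z=Pz+w(e,Pz)$ and $\rmD_z\calF(e,z)=0$, and the three identities follow.
\end{proof}

The heat equation in \eqref{QS} does not detect oscillations of the spatial mean of $\chi$. They are ruled out by the next lemma.

\begin{lemma}\label{l:constants}
Assume \eqref{W1} and \eqref{W2}. Let $\Gamma\subset\calK$ be a connected set of critical points at $\sfe\in H$. If $z_1,z_2\in\Gamma$ differ by a constant, then $z_1=z_2$.
\end{lemma}
\begin{proof}
Suppose that $z_2=z_1+c$ with $c>0$. Subtracting the two equations, we get $g(z_1+c)=g(z_1)$ in $\Omega$. The image of the continuous function $z_1$ is an interval, which reduces to a point by \eqref{W2}. Thus $z_1<z_2$ are constants, and so is $\sfe=g(z_1)=g(z_2)$. Again by \eqref{W2}, $g$ is not constant on $[z_1,z_2]$. We can therefore choose $a,b$ with
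\[
z_1\le a<b\le z_2,\qquad g(a)=g(b)=\sfe,\qquad g-\sfe\ \text{ of strict constant sign in }(a,b).
\]
The set $\{z\in\Gamma:\max_{\overline\Omega}z<b\}$ is relatively open in $\Gamma$, and it contains $z_1$ but not $z_2$. As $\Gamma$ is connected, this set is not closed. So it contains a sequence $(z^j)_j$ converging uniformly to some $z\in\Gamma$ with $\max_{\overline\Omega}z=b$.

The function $w:=b-z\ge0$ vanishes at some point of $\overline\Omega$. It solves $-\Delta w+\omega w=0$ with $\partial_nw=0$ and a bounded coefficient $\omega$. By elliptic regularity, $w\in\rmC^2(\Omega)\cap\rmC^1(\overline\Omega)$. The strong maximum principle and Hopf's lemma give $w\equiv0$. Hence $a<z^j<b$ in $\overline\Omega$ for large $j$. This contradicts
\[
\int_\Omega\big(g(z^j)-\sfe\big)\dd x=\int_\Omega\Delta z^j\dd x=0 .\qedhere
\]
\end{proof}

{\small
\begin{thebibliography}{AFKS25}

\bibitem[AFKS25]{AFKS25} S.~Almi, M.~Fornasier, J.~Klemenc, and A.~Scagliotti. Balanced quasistatic evolutions of critical points in metric spaces. arXiv:2506.09812, 2025.

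\bibitem[AR17]{AR17} V.~Agostiniani and R.~Rossi. Singular vanishing-viscosity limits of gradient flows: the finite-dimensional case. \emph{J. Differential Equations}, 263:7815--7855, 2017.

\bibitem[ARS26]{ARS26} V.~Agostiniani, R.~Rossi, and G.~Savar\'e. Singularly perturbed gradient flows and evolution of critical points in infinite dimensions. arXiv:2603.17458, 2026.

\bibitem[AT04]{AT04} L.~Ambrosio and P.~Tilli. \emph{Topics on analysis in metric spaces}. Oxford University Press, 2004.

\bibitem[AV96]{AV96} Z.~Artstein and A.~Vigodner. Singularly perturbed ordinary differential equations with dynamic limits. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 126:541--569, 1996.

\bibitem[Br\'e73]{Bre73} H.~Br\'ezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem[Cag86]{Cag86} G.~Caginalp. An analysis of a phase field model of a free boundary. \emph{Arch. Rational Mech. Anal.}, 92:205--245, 1986.

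\bibitem[Luc90]{Luc90} S.~Luckhaus. Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature. \emph{European J. Appl. Math.}, 1:101--111, 1990.

\bibitem[Mil65]{Mil65} J.~Milnor. \emph{Topology from the differentiable viewpoint}. University Press of Virginia, 1965.

\bibitem[Mor01]{Mor01} C.~G. Moreira. Hausdorff measures and the Morse--Sard theorem. \emph{Publ. Mat.}, 45:149--162, 2001.

\bibitem[MRS12]{MRS12} A.~Mielke, R.~Rossi, and G.~Savar\'e. BV solutions and viscosity approximations of rate-independent systems. \emph{ESAIM Control Optim. Calc. Var.}, 18:36--80, 2012.

\bibitem[MS18]{MS18} L.~Minotti and G.~Savar\'e. Viscous corrections of the time incremental minimization scheme and visco-energetic solutions to rate-independent evolution problems. \emph{Arch. Ration. Mech. Anal.}, 227:477--543, 2018.

\bibitem[PK01]{PK01} P.~I. Plotnikov and A.~V. Klepacheva. The phase field equations and gradient flows of marginal functions. \emph{Siberian Math. J.}, 42(3), 2001.

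\bibitem[PS93]{PS93} P.~I. Plotnikov and V.~N. Starovoitov. The Stefan problem with surface tension as the limit of a phase field model. \emph{Differential Equations}, 29:395--404, 1993.

\bibitem[R\"og04]{Rog04} M.~R\"oger. Solutions for the Stefan problem with Gibbs--Thomson law by a local minimisation. \emph{Interfaces Free Bound.}, 6:105--133, 2004.

\bibitem[RS06]{RS06} R.~Rossi and G.~Savar\'e. Gradient flows of non convex functionals in Hilbert spaces and applications. \emph{ESAIM Control Optim. Calc. Var.}, 12:564--614, 2006.

\bibitem[RS17]{RS17} R.~Rossi and G.~Savar\'e. From Visco-Energetic to Energetic and Balanced Viscosity solutions of rate-independent systems. In \emph{Solvability, regularity, and optimal control of boundary value problems for PDEs}, Springer INdAM Ser.\ 22, Springer, 2017.

\bibitem[Sch00]{Sch00} R.~Sch\"atzle. The quasistationary phase field equations with Neumann boundary conditions. \emph{J. Differential Equations}, 162:473--503, 2000.

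\bibitem[SS18]{SS18} G.~Scilla and F.~Solombrino. Multiscale analysis of singularly perturbed finite dimensional gradient flows: the minimizing movement approach. \emph{Nonlinearity}, 31, 2018. arXiv:1712.06182.

\bibitem[Tik52]{Tik52} A.~N. Tikhonov. Systems of differential equations containing small parameters in the derivatives. \emph{Mat. Sbornik}, 31:575--586, 1952.

\bibitem[Vis96]{Vis96} A.~Visintin. \emph{Models of phase transitions}. Birkh\"auser, 1996.

\bibitem[Zan07]{Zan07} C.~Zanini. Singular perturbations of finite dimensional gradient flows. \emph{Discrete Contin. Dyn. Syst.}, 18:657--675, 2007.

\end{thebibliography}
}

\end{document}
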